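\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\hx}{\hat{x}}
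\newcommand{\hz}{\hat{\zeta}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\Band}{\mathrm{Band}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{A Short Construction of the Spherical Parisi Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Sellke showed that every spherical mixed $p$-spin glass contains an ultrametric tree of pure states with exponentially large branching, at the energies and free energies predicted by Parisi. We give a short, self-contained proof of their theorem. We first obtain the lower bound in the Parisi formula by comparing the model with its restriction to a hyperplane. The cost of this restriction is a sum of relative entropies, from which the Crisanti--Sommers functional can be read off. Disorder chaos then shows that, without external field, the bound survives exponentially many approximate orthogonality constraints, and the tree is built greedily. The argument does not distinguish between types of replica symmetry breaking. It uses no Kac--Rice formula, random matrix asymptotics, interpolation upper bound or ultrametricity theorem.
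\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Call $\xi(t)=\sum_{p\ge1}\gamma_p^2t^p$ a \textbf{mixture} if $\gamma_p\ge0$ and $\xi(2)<\infty$. The associated spin glass Hamiltonian is
\[
H_N(\bsig)=\sum_{p\ge1}\frac{\gamma_p}{N^{(p-1)/2}}\langle g^{(p)},\bsig^{\otimes p}\rangle,\qquad \bsig\in\bbR^N,
\]
where the tensors $g^{(p)}\in(\bbR^N)^{\otimes p}$ have independent standard Gaussian entries. The term $p=1$ is the external field. Write $R(\bsig,\brho)=\bsig\cdot\brho/N$ for the \textbf{overlap}, and equip the sphere $\cS_N$ of radius $\sqrt N$ with its uniform probability measure $\de\bsig$. The free energy is
\[
F_N=\frac1N\log\int_{\cS_N}\exp H_N(\bsig)\,\de\bsig.
\]
Its limit is given by Parisi's formula \cite{Par}, in the form found by Crisanti and Sommers \cite{CS}. An \textbf{order parameter} is a right-continuous nondecreasing function $\zeta:[0,1]\to[0,1]$ that equals $1$ near $1$. Put $\hz(q)=\int_q^1\zeta(s)\,\de s$ and
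\begin{equation}\label{eq:CS}
\cP(\zeta;\xi)=\frac12\int_0^1\xi'(q)\zeta(q)\,\de q+\Ent(\zeta),\qquad
\Ent(\zeta)=\frac12\int_0^1\Big(\frac1{\hz(q)}-\frac1{1-q}\Big)\de q.
\end{equation}
By integration by parts, the first integral equals $\xi'(0)\hz(0)+\int_0^1\xi''\hz$. Talagrand \cite{Tal} and Chen \cite{Chen} proved that $F_N$ converges in probability to $\cP(\xi)=\inf_\zeta\cP(\zeta;\xi)$. We will use neither half of that theorem.

\subsection{Main Result}

Huang and Sellke \cite{HS} strengthened the lower bound on $F_N$ by exhibiting the hierarchy of states behind it. The hierarchy is described by the minimizer of \eqref{eq:CS}.

\begin{lemma}[{\cite[Proposition 2.1]{Tal}}]\label{lem:min}
The functional $\cP(\cdot\,;\xi)$ has a unique minimizer $x$. Let $S$ be the set of maximizers on $[0,1)$ of
\[
f(s)=\int_0^s\Big(\xi'(q)-\int_0^q\frac{\de u}{\hx(u)^2}\Big)\de q.
\]
Then the probability measure $\nu$ with distribution function $x$ satisfies $\nu(S)=1$.
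\end{lemma}

This is the first-order condition for a deterministic convex problem. It is needed to state the theorem, and it is the only result we take from the spin glass literature. Since $f(s)\to-\infty$ as $s\to1$, the set $S$ is a compact subset of $[0,1)$. For $q\in[0,1)$ let
\[
E(q)=\frac12\Big\{\xi'(0)\hx(0)+\int_0^q\xi''(s)\hx(s)\,\de s+\int_0^q\frac{\de s}{\hx(s)}\Big\}.
\]

\begin{definition}
Let $\bbT=\bbT(k,D)$ be the rooted tree of words of length at most $D$ in the alphabet $\{1,\dots,k\}$. Write $|u|$ for the length of $u$, and $u\wedge w$ for the length of the longest common prefix of $u$ and $w$. Given $\vec q=(q_0,\dots,q_D)$, points $(\bsig^u)_{u\in\bbT}$ form a \textbf{$(k,D,\vec q,\delta)$-ultrametric tree} if $|R(\bsig^u,\bsig^w)-q_{u\wedge w}|\le\delta$ for all $u,w\in\bbT$.
\end{definition}

\begin{definition}
For $|\bsig|\le\sqrt N$, the set $\Band_{k,1,\delta}(\bsig)$ consists of all $\vec\brho=(\brho^1,\dots,\brho^k)\in\cS_N^k$ such that $|R(\brho^i-\bsig,\bsig)|\le\delta$ for all $i$, and $|R(\brho^i-\bsig,\brho^j-\bsig)|\le\delta$ for all $i\ne j$.
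\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{HS}.

\begin{theorem}\label{thm:main}
Let $\delta,\eps>0$, and let $q_0<\dots<q_D$ be points of $S$ with $q_D=\sup S$. There is $c>0$ such that for all large $N$ and all $k\le e^{cN}$, with probability at least $1-e^{-cN}$, some $(k,D,\vec q,\delta)$-ultrametric tree $(\bsig^u)_{u\in\bbT}$ satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item\label{it:energy} Every $u\in\bbT$ has $\frac1NH_N(\bsig^u)\ge E(q_{|u|})-\eps$.
\item\label{it:pure} Every leaf $u$ has
\[
\frac1{kN}\log\int_{\Band_{k,1,\delta}(\bsig^u)}\exp\Big(\sum_{i=1}^kH_N(\brho^i)\Big)\de\vec\brho\ \ge\ \cP(\xi)-\eps.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in \cite{HS} cuts $[0,1]$ into intervals of four types, using a structure theorem for $S$ from \cite{JT}. Two types are treated by truncated second moments, based on interpolation bounds and, in one case, the Kac--Rice formula. The other two rest on topological trivialization \cite{BCNS} and on Subag's algorithm \cite{Sub21}. The resulting tree is then pruned twice. None of these steps appears below. On the other hand, we give no information about critical points, and so do not recover the upper tail large deviations of \cite{HS}. Our argument is also of cavity type, which theirs avoids.
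\end{remark}

\subsection{Earlier Work on the Lower Bound}

The upper bound in the Parisi formula comes from Guerra's interpolation \cite{Gue}. Talagrand \cite{Tal} proved the matching lower bound for even spherical models by controlling the interpolation error with coupled replicas. Chen \cite{Chen} treated all mixtures by combining the Aizenman--Sims--Starr scheme \cite{ASS} with Panchenko's ultrametricity theorem \cite{Pan}. Chen and Mourrat \cite{CM} recently treated non-convex multi-species spherical models, again with a cavity computation. We also increase the dimension step by step, but we compute each increment by taking a section of the larger sphere, with no expansion of the Hamiltonian in cavity fields.

The perturbation in Section~\ref{sec:lower} is a version of Mourrat's enriched model \cite{Mou}, written through Parisi's recursion. Mourrat deduced from ultrametricity and synchronization that the overlap concentrates given the branching level. Recent work uses conditional concentration estimates to bypass synchronization; see Engler and Ko \cite{EK} and the references there. Lemma~\ref{lem:conc} is of the same kind, and we claim no novelty for the phenomenon. Its proof starts with the usual convexity argument behind the Ghirlanda--Guerra identities \cite{GG} and finishes with one integration by parts.

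The idea of growing the tree on successive bands, with concentration strong enough for a union bound over their centers, is due to Subag \cite{Sub24} and is also the basis of \cite{HS}. Lemma~\ref{lem:chaos} is Chatterjee's proof of disorder chaos \cite{Cha}, with H\"older's inequality used as in Lata{\l}a's argument \cite[Section 1.4]{TalBook} to allow odd $p$. Passing from chaos to many orthogonal states is likewise a known route \cite{Cha,AC,CHL}.

\section{Three Ingredients}\label{sec:ingredients}

It is convenient to work on the unit ball of $\bbR^n$. Let $\pi_n$ be the uniform probability measure on the unit sphere. With $g=(g^{(p)})_{p\ge1}$, set
\[
\Psi(\sigma)=(\gamma_p\sigma^{\otimes p})_{p\ge1},\qquad \sH_g(\sigma)=\langle g,\Psi(\sigma)\rangle,\qquad Z_g(\Omega)=\int_\Omega e^{\sqrt n\,\sH_g(\sigma)}\pi_n(\de\sigma).
\]
Thus $\sH_g$ has covariance $\langle\Psi(\sigma),\Psi(\tau)\rangle=\xi(\sigma\cdot\tau)$, and $H_N(\sqrt N\sigma)=\sqrt N\,\sH_g(\sigma)$ when $n=N$. We write $Z_g$ for the integral over the whole sphere and $G_g=Z_g(\cdot)/Z_g$ for the Gibbs measure.

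The first ingredient is the lower bound in the Parisi formula.

\begin{proposition}\label{prop:lower}
For every mixture, $\liminf_{n\to\infty}\frac1n\bbE\log Z_g\ge\cP(\xi)$.
\end{proposition}

The second makes it robust. For a finite subset $B$ of the unit ball, let
\[
\Omega_\eta(B)=\{\sigma:\ |\sigma|=1\text{ and }|\sigma\cdot b|\le\eta\text{ for all }b\in B\}.
\]

\begin{proposition}\label{prop:avoid}
Suppose $\xi'(0)=0$, and let $\eta,A>0$. There is $c>0$ such that for large $n$, with probability at least $1-e^{-An}$,
\[
Z_g(\Omega_\eta(B))\ge e^{n(\cP(\xi)-\eta)}\qquad\text{simultaneously for all $B$ with }|B|\le e^{cn}.
\]
\end{proposition}

(Such events are measurable, since $Z_g(\Omega_\eta(B))$ is continuous in the points of $B$.) The third ingredient is deterministic. For $0\le a<b\le1$, define the mixture
\[
\xi_{a,b}(s)=\xi(a+(b-a)s)-\xi(a)-\xi'(a)(b-a)s,
\]
which has no external field.

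\begin{proposition}\label{prop:var}
The following inequalities hold.
\begin{enumerate}[label=(\alph*)]
\item\label{it:root} If $b\in S$, then $\liminf_{\beta\to\infty}\beta^{-1}\cP(\beta^2\xi(b\,\cdot))\ge E(b)$.
\item\label{it:mid} If $a<b$ lie in $S$, then $\liminf_{\beta\to\infty}\beta^{-1}\cP(\beta^2\xi_{a,b})\ge E(b)-E(a)$.
\item\label{it:top} If $a=\sup S$, then $\cP(\xi_{a,1})\ge\cP(\xi)-E(a)-\frac12\log(1-a)$.
\end{enumerate}
\end{proposition}

\subsection{Proof Outline for Theorem~\ref{thm:main}}

\paragraph{Variance and Dimension}
Let $\Phi_n(t)$ be the log partition function in dimension $n$ with covariance $t\xi$, averaged and suitably perturbed. We match the two terms of \eqref{eq:CS} to the two parameters. Up to small errors, there is an order parameter $\zeta$, depending on $(n,t)$, such that
\[
\partial_t\Phi_n\ge\frac12\int_0^1\xi'\zeta,\qquad \Phi_n-\Phi_{n-1}\ge\Ent(\zeta).
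\]
The first bound comes from Gaussian integration by parts. The second comes from rotational invariance: confining the spin to a hyperplane turns a Brownian motion into a Brownian bridge, and $\Ent(\zeta)$ bounds the cost from below. The two increments therefore sum to at least $\cP(\xi)$, whatever $\zeta$ is. This gives Proposition~\ref{prop:lower} in Section~\ref{sec:lower}.

\paragraph{Growing the Tree}
Around a point of squared norm $q_d$, the landscape in orthogonal directions is, up to an affine term, a spin glass with mixture $\xi_{q_d,q_{d+1}}$. Proposition~\ref{prop:avoid}, proved in Section~\ref{sec:avoid}, finds a good direction there that is nearly orthogonal to everything built so far. Since $A$ is arbitrary, it does so at all points of a net at once. Proposition~\ref{prop:var} identifies the energy gained. This is carried out in Section~\ref{sec:tree}.

\subsection{Standard Estimates}

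We use two forms of Gaussian concentration \cite[Chapter 2]{Led}. If $\varphi(g)$ is $L$-Lipschitz for the $\ell^2$ norm, then $\log\bbE e^{s(\varphi-\bbE\varphi)}\le s^2L^2/2$ for all real $s$. In particular this applies to $\log Z_g$ with $L^2=n\xi(1)$. Second, by the isoperimetric inequality, if $\bbP(g\in\cG)\ge1/2$, then with probability at least $1-e^{-r^2/2}$ we can write $g=g_0+v$ with $g_0\in\cG$ and $\|v\|_2\le r$.

Sudakov--Fernique comparison bounds the expected injective norm of $g^{(p)}$ by $p\sqrt n$. On the unit ball, $|\nabla\sH_g|$ is at most the sum of these norms with weights $p\gamma_p$. So, with suprema over the unit ball and $C=C(\xi)$,
\begin{equation}\label{eq:lip}
\bbE\sup|\sH_g|\le C\sqrt n,\qquad \bbP\big(\sup|\nabla\sH_g|\le C\sqrt n\big)\ge1-e^{-n}.
\end{equation}

Finally we use basic properties of relative entropy \cite{DE}: the chain rule, data processing, joint lower semicontinuity under weak convergence, and the Gibbs inequality
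\begin{equation}\label{eq:gibbs}
\KL(\kappa\,\|\,\omega)+\int\varphi\,\de\kappa\ge-\log\int e^{-\varphi}\,\de\omega,\qquad\varphi\ge0.
\end{equation}
A sequence of measures with bounded entropy relative to a tight sequence is itself tight.

\section{The Lower Bound via Hyperplane Sections}\label{sec:lower}

This section proves Proposition~\ref{prop:lower}.

\subsection{A Hierarchical Perturbation}

Fix an integer $M\ge2$, and put $m_j=j/M$ and $L=M^4$. Let $t\ge0$ and $\lambda\in[L,2L]^M$. Under a reference measure $\bbP$, take independently the disorder $g$, standard Gaussian vectors $h_1,\dots,h_M\in\bbR^n$, and a spin $\sigma\sim\pi_n$. Set $y_j=\sum_{i\le j}\lambda_ih_i$. Let $\cF_0$ be trivial, let $\cF_j$ be generated by $g,h_1,\dots,h_j$ for $1\le j<M$, and let $\cF_M$ be generated by all the variables, including $\sigma$. Define
\begin{equation}\label{eq:rec}
X_M=\sqrt t\,\sH_g(\sigma)+y_M\cdot\sigma,\qquad X_{j-1}=\frac1{m_j}\log\bbE\big[e^{m_jX_j}\,\big|\,\cF_{j-1}\big],\qquad \Phi_n(t,\lambda)=X_0.
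\end{equation}
For $1\le j<M$, the variable $X_j$ is a function of $(g,y_j)$ alone. Let $\bP$ be the probability measure with density
\begin{equation}\label{eq:density}
\frac{\de\bP}{\de\bbP}=\exp\sum_{j=1}^Mm_j(X_j-X_{j-1})=\exp\Big(X_M-\frac1M\sum_{j=0}^{M-1}X_j\Big).
\end{equation}
Its density on $\cF_j$ is obtained by stopping the first sum at $j$. In this section $\bE$, $\Var$ and $\Cov$ refer to $\bP$, and a subscript $j$ means conditioning on $\cF_j$. All $X_j$ grow at most linearly in $\sup|\sH_g|$ and the $|h_i|$, which justifies the differentiations and integrations by parts below.

If $sY$ is added to $X_M$, then differentiating \eqref{eq:rec} at $s=0$ gives
\begin{equation}\label{eq:deriv}
\partial_sX_j=\bE_jY,\qquad \partial_s^2X_j=\sum_{i>j}m_i\,\bE_j(\bE_iY-\bE_{i-1}Y)^2\ge\frac1M\Var_jY.
\end{equation}
Let $\mu_j=\bE_j\sigma$, so that $\mu_M=\sigma$. Taking $Y$ linear in $\sigma$ shows that, for $1\le j<M$,
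\begin{equation}\label{eq:hess}
\nabla_{y_j}X_j=\mu_j,\qquad \frac1M\Cov_j(\sigma)\preceq\nabla_{y_j}^2X_j\preceq\Cov_j(\sigma).
\end{equation}
Given $\cF_M$, draw a replica $\sigma^{(j)}$ from the law $\bP(\sigma\in\cdot\,|\,\cF_j)$, and define
\[
R_j=\sigma\cdot\sigma^{(j)},\qquad U_j=\sigma\cdot\mu_j,\qquad Q_j=\bE R_j=\bE U_j=\bE|\mu_j|^2.
\]
Both $Q_j$ and $\bE\xi(R_j)=\bE\|\bE_j\Psi(\sigma)\|_2^2$ are second moments of martingales, so they are nonnegative and nondecreasing in $j$.

\begin{lemma}\label{lem:basic}
We have
\begin{equation}\label{eq:compare}
0\le\Phi_n(t,\lambda)\le\bbE\log\int e^{\sqrt t\,\sH_g}\de\pi_n+\frac{t\xi(1)}{2M}+\frac{|\lambda|^2}2.
\end{equation}
Moreover, for $t>0$,
\begin{equation}\label{eq:dt}
\partial_t\Phi_n=\frac12\Big\{\xi(1)-\frac1M\sum_{j=1}^{M-1}\bE\xi(R_j)\Big\}\ge0,\qquad 0\le\partial_{\lambda_i}\Phi_n\le\lambda_i.
\end{equation}
\end{lemma}

\begin{proof}
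By Jensen's inequality, $\Phi_n\ge\bbE X_M=0$. Raising the exponent to $1$ in the averages over $h_1,\dots,h_M$ can only increase $\Phi_n$. This gives the bound $|\lambda|^2/2+M\log\bbE\big(\int e^{\sqrt t\,\sH_g}\de\pi_n\big)^{1/M}$, and Gaussian concentration yields \eqref{eq:compare}.

By \eqref{eq:deriv}, $\partial_t\Phi_n=\bE\langle g,\Psi(\sigma)\rangle/(2\sqrt t)$ and $\partial_{\lambda_i}\Phi_n=\bE[h_i\cdot\sigma]$. The logarithm of \eqref{eq:density} has gradients
\[
\sqrt t\Big(\Psi(\sigma)-\frac1M\sum_{j=1}^{M-1}\bE_j\Psi(\sigma)\Big)\quad\text{in }g,\qquad\quad \lambda_i\Big(\sigma-\frac1M\sum_{j=i}^{M-1}\mu_j\Big)\quad\text{in }h_i.
\]
Gaussian integration by parts now gives \eqref{eq:dt}.
\end{proof}

\subsection{The Overlap Concentrates at Most Levels}

\begin{lemma}\label{lem:conc}
For each $n$ and $t>0$ there is a set $\Lambda(n,t)\subseteq[L,2L]^M$, of normalized Lebesgue measure at least $1-2M^{-2}$, on which
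\[
\sum_{j=1}^{M-1}\Var R_j\le12.
\]
\end{lemma}

\begin{proof}
Let $V_i=h_i\cdot\sigma/\lambda_i$. By \eqref{eq:deriv}, $\Var V_i\le ML^{-2}\partial_{\lambda_i}^2\Phi_n$. By \eqref{eq:dt}, the average of $\partial^2_{\lambda_i}\Phi_n$ over $\lambda_i\in[L,2L]$ is at most $2$. Hence $\sum_i\Var V_i$ has average at most $2M^{-6}$. Let $\Lambda(n,t)$ be the set where this sum is at most $M^{-4}$. It has the stated measure by Markov's inequality. Fix $\lambda\in\Lambda(n,t)$ and $1\le j<M$.

We use the partial sums $y_1,\dots,y_M$ as coordinates. Given $(g,\sigma)$, their Lebesgue density under $\bP$ is proportional to $e^{\mathcal L}$, where
\[
\mathcal L=y_M\cdot\sigma-\sum_{i=1}^M\frac{|y_i-y_{i-1}|^2}{2\lambda_i^2}-\frac1M\sum_{i=1}^{M-1}X_i(g,y_i),\qquad y_0=0.
\]
Let $\partial=\sigma\cdot\nabla_{y_j}$, with the other $y_i$ held fixed. Then $\partial\mathcal L=V_{j+1}-V_j-U_j/M$. For smooth $\varphi$ with bounded derivative and $|\varphi|\le1$, integration by parts gives $\Cov(\partial\mathcal L,\varphi)=-\bE\,\partial\varphi$. Therefore
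\begin{equation}\label{eq:ibp}
\big|\Cov(U_j,\varphi)-M\,\bE\,\partial\varphi\big|=M\,\big|\Cov(V_{j+1}-V_j,\varphi)\big|\le\frac2M.
\end{equation}

First take $\varphi=U_{j+1}$. This is a function of $(g,\sigma,y_{j+1})$, so $\partial\varphi=0$ and $\Cov(U_j,U_{j+1})\le2/M$. Consequently
\[
\Var U_j\le\Var(U_{j+1}-U_j)+\frac4M\le\bE|\mu_{j+1}-\mu_j|^2+\frac4M=Q_{j+1}-Q_j+\frac4M.
\]
Next take $\varphi=U_j$. By \eqref{eq:hess} and \eqref{eq:ibp},
\[
\bE(R_j-U_j)^2=\bE\big[\sigma^\top\Cov_j(\sigma)\,\sigma\big]\le M\,\bE\,\partial U_j\le\Var U_j+\frac2M.
\]
Since $U_j=\bE[R_j\,|\,\cF_M]$, we conclude that
\[
\Var R_j=\Var U_j+\bE(R_j-U_j)^2\le2(Q_{j+1}-Q_j)+\frac{10}M.
\]
Summing over $j$ proves the lemma, as $0\le Q_1\le Q_M=1$.
\end{proof}

The same variances control the Gram matrix of the martingale $(\mu_j)$. Indeed, for $j\le l\le M$ we have $\mu_j\cdot\mu_l=\bE[R_j\,|\,\cF_l]$, so
\begin{equation}\label{eq:gram}
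\bE(\mu_j\cdot\mu_l-Q_j)^2\le\Var R_j.
\end{equation}

\subsection{Removing One Dimension}

Let $n\ge3$ and fix a unit vector $e\in\bbR^n$. Let $\bbP'$ be the reference measure with the same $g,h_1,\dots,h_M$, but with $\sigma$ uniform on the equator $\{\sigma\cdot e=0\}$. Running \eqref{eq:rec} and \eqref{eq:density} under $\bbP'$ produces variables $X_j'$ and a measure $\bP'$. Note that $X'_M=X_M$ and $X_0'=\Phi_{n-1}(t,\lambda)$.

Rotations of $\bbR^n$ act on $(g,h,\sigma)$ and preserve $\bbP$ and every $X_j$. So for each fixed $\sigma$, the density \eqref{eq:density} integrates to $1$ over $(g,h)$. The same function is therefore a probability density with respect to $\bbP'$. Call the resulting measure $\bP^\perp$. It is $\bP$ conditioned on $\sigma\cdot e=0$.

\begin{lemma}\label{lem:section}
Let $I_j=\KL(\bP'|_{\cF_j}\,\|\,\bP|_{\cF_j})$ for $0\le j<M$, and let $I_M=\KL(\bP'\,\|\,\bP^\perp)$. Then
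\[
\Phi_n-\Phi_{n-1}=I_M+\sum_{j=1}^{M-1}\Big(\frac1{m_j}-\frac1{m_{j+1}}\Big)I_j.
\]
In particular $\Phi_n\ge\Phi_{n-1}$.
\end{lemma}

\begin{proof}
Put $\Delta_j=X_j'-X_j$. The measures $\bbP$ and $\bbP'$ agree on $\cF_{M-1}$. So for every $j\le M$, the log-likelihood ratio in the definition of $I_j$ is $\sum_{i\le j}m_i(\Delta_i-\Delta_{i-1})$. Hence $(I_j-I_{j-1})/m_j=\bE'(\Delta_j-\Delta_{j-1})$. The right sides sum to $\bE'(\Delta_M-\Delta_0)=\Phi_n-\Phi_{n-1}$. Sum the left sides by parts, using $I_0=0$ and $m_M=1$.
\end{proof}

We can now bound the two increments together.

\begin{proposition}\label{prop:increment}
For each $\eps>0$ there is $M_0$ such that for all $M,n\ge M_0$, all $t>0$ and all $\lambda\in\Lambda(n,t)$,
\[
\partial_t\Phi_n+\Phi_n-\Phi_{n-1}\ge\cP(\xi)-\eps.
\]
\end{proposition}

\begin{proof}
Suppose the inequality fails along a sequence of parameters with $M,n\to\infty$. Since $\partial_t\Phi_n\ge0$, the differences $\Phi_n-\Phi_{n-1}$ are then bounded.

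Fix $K\ge2$ with $\xi(1)/(2K)<\eps$. For $1\le i<K$, choose $j_i$ to minimize $\Var R_j$ among the first $\lfloor\sqrt M\rfloor$ integers $j\ge iM/K$, and set $j_K=M$. Then $m_{j_i}\to i/K$, and $\Var R_{j_i}\to0$ by Lemma~\ref{lem:conc}. Passing to a subsequence, we may assume $Q_{j_i}\to r_i$, where $0=r_0\le r_1\le\dots\le r_K=1$. Let
\[
\zeta=\frac1K\sum_{i=0}^{K-1}\mathbf 1_{[r_i,1]},\qquad\text{so that}\quad\zeta=\frac iK\ \text{ on }[r_{i-1},r_i).
\]

\emph{Step 1: the derivative in $t$.} We have $\bE\xi(R_{j_i})\to\xi(r_i)$, and $\bE\xi(R_j)$ is nondecreasing in $j$. So \eqref{eq:dt} gives
\begin{equation}\label{eq:energy}
\liminf\partial_t\Phi_n\ge\frac12\Big\{\xi(1)-\frac1K\sum_{i=1}^K\xi(r_i)\Big\}=\frac12\int_0^1\xi'\zeta-\frac{\xi(1)}{2K}.
\end{equation}

\emph{Step 2: reduction to Brownian motion.} Consider the vector $W=(W_1,\dots,W_{K-1})$ with $W_i=\sqrt n\,\mu_{j_i}\cdot e$. Here $\mu_j$ is the function of $(g,y_j)$ in \eqref{eq:hess}, whichever measure we use. We claim that the laws of $W$ under $\bP$ and $\bP^\perp$ converge weakly to $\cW$ and $\cW^\perp$, the laws at times $r_1,\dots,r_{K-1}$ of a standard Brownian motion and of a Brownian bridge on $[0,1]$.

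By rotational invariance, both laws can be sampled by drawing $(g,h,\sigma)$ from $\bP$ and replacing $e$ by a uniformly random unit vector. That vector is taken in $\bbR^n$ for the first law, and in $\sigma^\perp$ for the second. Up to a scalar tending to $1$, it is $n^{-1/2}$ times a standard Gaussian vector in the relevant space. The resulting conditional covariances are
\[
\mu_{j_i}\cdot\mu_{j_l}\qquad\text{and}\qquad\mu_{j_i}\cdot\mu_{j_l}-(\mu_{j_i}\cdot\sigma)(\mu_{j_l}\cdot\sigma).
\]
By \eqref{eq:gram} these converge in probability to $\min(r_i,r_l)$ and $\min(r_i,r_l)-r_ir_l$. This proves the claim.

Since $I_M$ is bounded, the laws of $W$ under $\bP'$ are tight. Let $\kappa$ be their limit along a further subsequence. Let $J_i$ be the relative entropy of $\kappa$ with respect to $\cW$ on the first $i$ coordinates, with $J_0=0$. The vector $(W_1,\dots,W_i)$ is $\cF_j$-measurable for $j_i\le j<j_{i+1}$. Lemma~\ref{lem:section}, data processing and lower semicontinuity therefore give
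\begin{equation}\label{eq:limit}
\liminf(\Phi_n-\Phi_{n-1})\ge\KL(\kappa\,\|\,\cW^\perp)+\sum_{i=1}^{K-1}\Big(\frac Ki-\frac K{i+1}\Big)J_i.
\end{equation}

\emph{Step 3: the Gaussian computation.} Every term on the right of \eqref{eq:limit} is finite. This forces $r:=r_{K-1}<1$, since otherwise $\cW$ and $\cW^\perp$ would be mutually singular. So $\zeta$ is an order parameter. Put $\chi_i=\hz(r_i)$, and note that $\chi_{K-1}=1-r$. Denoting coordinates by $w_i$, with $w_0=0$, we have
\[
\frac{\de\cW^\perp}{\de\cW}(w)=\frac1{\sqrt{1-r}}\exp\Big(-\frac{w_{K-1}^2}{2\chi_{K-1}}\Big).
\]
Thus the right side of \eqref{eq:limit} equals
\begin{equation}\label{eq:limit2}
\sum_{i=1}^{K-1}\frac Ki(J_i-J_{i-1})+\int\frac{w_{K-1}^2}{2\chi_{K-1}}\de\kappa+\frac12\log(1-r).
\end{equation}
Fix $i<K$ and write $a=i/K$, so that $\chi_{i-1}=\chi_i+a(r_i-r_{i-1})$. Under $\cW$, given the earlier coordinates, $w_i$ is Gaussian with mean $w_{i-1}$ and variance $r_i-r_{i-1}$. Hence
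\[
-\frac1a\log\bbE_{\cW}\Big[e^{-aw_i^2/(2\chi_i)}\,\Big|\,w_1,\dots,w_{i-1}\Big]=\frac{w_{i-1}^2}{2\chi_{i-1}}+\frac1{2a}\log\frac{\chi_{i-1}}{\chi_i}=\frac{w_{i-1}^2}{2\chi_{i-1}}+\frac12\int_{r_{i-1}}^{r_i}\frac{\de q}{\hz(q)}.
\]
By the chain rule and the Gibbs inequality \eqref{eq:gibbs}, applied to the conditional laws of $w_i$,
\[
\frac Ki(J_i-J_{i-1})+\int\frac{w_i^2}{2\chi_i}\de\kappa\ \ge\ \int\frac{w_{i-1}^2}{2\chi_{i-1}}\de\kappa+\frac12\int_{r_{i-1}}^{r_i}\frac{\de q}{\hz(q)}.
\]
Applying this for $i=K-1,\dots,1$ shows that \eqref{eq:limit2} is at least $\frac12\int_0^r\de q/\hz(q)+\frac12\log(1-r)=\Ent(\zeta)$. Together with \eqref{eq:energy}, this gives
\[
\liminf(\partial_t\Phi_n+\Phi_n-\Phi_{n-1})\ge\cP(\zeta;\xi)-\frac{\xi(1)}{2K}>\cP(\xi)-\eps,
\]
a contradiction.
\end{proof}

\subsection{Summing the Increments}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Since $\bbE\log Z_g\ge0$, we may assume $\cP(\xi)>0$. Fix $0<a<\cP(\xi)$, and let $\bar\Phi_n(t)$ be the average of $\Phi_n(t,\lambda)$ over $\lambda\in[L,2L]^M$. The increment in Proposition~\ref{prop:increment} is nonnegative for every $\lambda$, and $\Lambda(n,t)$ has measure at least $1-2M^{-2}$. So for any sufficiently large fixed $M$,
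\[
\bar\Phi_n'+\bar\Phi_n-\bar\Phi_{n-1}\ge a\qquad\text{for all }n\ge M,\ t>0.
\]
For $\theta>0$, the functions
\[
\psi_n(t)=at-\frac a\theta\,e^{\theta t}(1+\theta)^{M-n}
\]
satisfy the same relation with equality. We claim $\bar\Phi_n\ge\psi_n$ for all $n\ge M$. For $n=M$ this holds because $\psi_M\le0$. If it holds for $n-1$, then $e^t(\bar\Phi_n-\psi_n)$ is nondecreasing in $t$. It is nonnegative at $t=0$, so the claim follows by induction.

Taking $t=n$ and $\theta=n^{-1/2}$ gives $\bar\Phi_n(n)\ge an-O(\sqrt n)$. As $|\lambda|$ is bounded independently of $n$, \eqref{eq:compare} yields $\liminf\frac1n\bbE\log Z_g\ge a-\xi(1)/(2M)$. Let $M\to\infty$ and then $a\uparrow\cP(\xi)$.
\end{proof}

\section{Avoiding Exponentially Many Directions via Disorder Chaos}\label{sec:avoid}

This section proves Proposition~\ref{prop:avoid}. We assume throughout that $\xi'(0)=0$, so that $|\xi(r)|\le\xi(1)r^2$ on $[-1,1]$. Let $g^1,g^2$ be copies of $g$ whose corresponding entries have correlation $\rho\in[0,1]$. For even $\ell$, set
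\[
\phi_\ell(\rho)=\bbE\iint(\sigma\cdot\tau)^\ell\,G_{g^1}(\de\sigma)\,G_{g^2}(\de\tau).
\]

\begin{lemma}\label{lem:chaos}
For all $\rho,\delta\in(0,1)$ there is $\theta>0$ such that $\phi_\ell(\rho)\le\delta^\ell$ for every even $\ell\le\theta n$.
\end{lemma}

\begin{proof}
Draw $\sigma,\sigma'$ from $G_{g^1}$ and $\tau,\tau'$ from $G_{g^2}$, independently given the disorder. Gaussian integration by parts gives
\[
\phi_\ell'(\rho)=n\,\bbE\Big[(\sigma\cdot\tau)^\ell\big(\xi(\sigma\cdot\tau)-\xi(\sigma'\cdot\tau)-\xi(\sigma\cdot\tau')+\xi(\sigma'\cdot\tau')\big)\Big].
\]
The four overlaps have the same law. So H\"older's inequality gives $\phi_\ell'\le C_0n\phi_{\ell+2}$ with $C_0=4\xi(1)$. Hence, for $s\ge0$, the function
\[
\phi(\rho,s)=\bbE e^{sn(\sigma\cdot\tau)^2}=\sum_{i\ge0}\frac{(sn)^i}{i!}\phi_{2i}(\rho)
\]
satisfies $\partial_\rho\phi\le C_0\,\partial_s\phi$. At correlation zero, $\sigma$ and $\tau$ are independent and uniform. The even moments of $\sqrt n\,\sigma\cdot\tau$ are then at most those of a standard Gaussian, so $\phi(0,1/4)\le\sqrt2$.

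Choose $\rho_0\in(0,\rho)$ with $C_0\rho_0\le1/8$. Following the line $u\mapsto(u,1/4-C_0u)$ shows that $\phi(\rho_0,1/8)\le\sqrt2$. Thus, for even $\ell\ge2$,
\[
\phi_\ell(\rho_0)\le\sqrt2\,(\ell/2)!\,(8/n)^{\ell/2}\le(8\ell/n)^{\ell/2}.
\]
Finally, expanding the tensor $\int\sigma^{\otimes\ell}\de G_g$ in Hermite polynomials of $g$ shows that $\phi_\ell(u)=\sum_jc_ju^j$ with $c_j\ge0$ and $\sum_jc_j\le1$. Write $\rho=\rho_0^\alpha$ with $\alpha\in(0,1)$. By H\"older's inequality, $\phi_\ell(\rho)\le\phi_\ell(\rho_0)^\alpha\le(8\ell/n)^{\alpha\ell/2}$. So $\theta=\delta^{2/\alpha}/8$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:avoid}]
Let $\eps=\eta/5$, and choose $0<\delta<\min(\eta,1)$ with $4A\xi(1)\delta<\eps^2$. Put $\tilde g=\sqrt\rho\,g+\sqrt{1-\rho}\,g'$, where $g'$ is an independent copy of $g$. By \eqref{eq:lip} we can fix $\rho\in(0,1)$ so that
\begin{equation}\label{eq:close}
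\bbE\sup|\sH_{\tilde g}-\sH_g|\le\eps\sqrt n/16.
\end{equation}
Let $\theta$ be given by Lemma~\ref{lem:chaos} for $\rho$ and $\delta^2/8$, and let $\ell$ be the largest even integer at most $\theta n$. Let $\cG$ be the set of $g$ such that
\[
Z_g(\Omega_\delta(B))\ge\tfrac14e^{n(\cP(\xi)-3\eps)}\qquad\text{for all $B$ with }|B|\le2^\ell/4.
\]

\emph{Step 1: $\bbP(g\in\cG)\ge1/2$ for large $n$.} Let $\bar G=\bbE[G_{\tilde g}\,|\,g]$ and $T=\int\sigma^{\otimes\ell}\de\bar G$. Two conditionally independent copies of $\tilde g$ given $g$ have correlation $\rho$. Hence $\bbE\|T\|_2^2=\phi_\ell(\rho)\le(\delta^2/8)^\ell$. By Markov's inequality, \eqref{eq:close}, Proposition~\ref{prop:lower} and concentration, with probability $7/8-o(1)$ or more we have
\[
\|T\|_2\le(\delta/2)^\ell,\qquad\bbP\big(\sup|\sH_{\tilde g}-\sH_g|>\eps\sqrt n\,\big|\,g\big)\le\tfrac12,\qquad Z_g\ge e^{n(\cP(\xi)-\eps)}.
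\]
The first bound implies that every $b$ in the unit ball has $\bar G(|\sigma\cdot b|>\delta)\le\delta^{-\ell}\langle T,b^{\otimes\ell}\rangle\le2^{-\ell}$. So $\bar G(\Omega_\delta(B))\ge3/4$ whenever $|B|\le2^\ell/4$. The second bound implies $\bar G(\Omega)\le\frac12+e^{2\eps n}G_g(\Omega)$ for every $\Omega$. Thus $G_g(\Omega_\delta(B))\ge\frac14e^{-2\eps n}$, and the third bound gives $g\in\cG$.

\emph{Step 2: improving the probability.} By isoperimetry, with probability at least $1-e^{-An}$ we have $g=g_0+v$ with $g_0\in\cG$ and $\|v\|_2^2\le2An$. Call a unit vector $\sigma$ \emph{low} if $\langle v,\Psi(\sigma)\rangle\le-\eps\sqrt n$. If $\sigma^1,\dots,\sigma^m$ are low and have pairwise inner products in $[-\delta,\delta]$, then
\[
\eps^2n\le\|v\|_2^2\,\Big\|\frac1m\sum_{i=1}^m\Psi(\sigma^i)\Big\|_2^2\le2An\,\xi(1)\Big(\frac1m+\delta\Big).
\]
By the choice of $\delta$, this forces $m<1/\delta$. Let $B'$ be a maximal such family. Then no point of $\Omega_\delta(B')$ is low.

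Take $c=\theta/2$. For large $n$, any $B$ with $|B|\le e^{cn}$ has $|B\cup B'|\le2^\ell/4$. Therefore
\[
Z_g(\Omega_\eta(B))\ge Z_g(\Omega_\delta(B\cup B'))\ge e^{-\eps n}Z_{g_0}(\Omega_\delta(B\cup B'))\ge\tfrac14e^{n(\cP(\xi)-4\eps)}\ge e^{n(\cP(\xi)-\eta)}.\qedhere
\]
\end{proof}

\section{Building the Tree: Proof of Theorem~\ref{thm:main}}\label{sec:tree}

\subsection{The Variational Problem on a Band}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
We have $f''=\xi''-\hx^{-2}$ and $f'(0)=\xi'(0)\ge0$. Hence $f'$ vanishes on $S$, including at $0$ if $0\in S$.

Let $z\ge0$ be nondecreasing and right-continuous on $[a,b]$, and write $\de z$ for the measure on $[a,b]$ with distribution function $z$. If $b\in S$ and $w$ is absolutely continuous with $w'=-z$, then two integrations by parts give
\begin{equation}\label{eq:parts}
f'(a)w(a)+\int_a^bf''w=\int_a^bf'z=\int_{[a,b]}(f(b)-f)\,\de z\ge0.
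\end{equation}
For $a=0$ and $w=\hx$, the last integral vanishes because $\nu(S)=1$. Substituting $\xi''=f''+\hx^{-2}$ in the definition of $E$, we obtain
\begin{equation}\label{eq:E}
E(b)=\int_0^b\frac{\de q}{\hx(q)},\qquad b\in S.
\end{equation}
In particular \ref{it:root} is trivial if $b=0$. Otherwise, in \ref{it:root} let $a=0$ and $\tilde\xi=\xi(b\,\cdot)$. In \ref{it:mid} and \ref{it:top} let $\tilde\xi=\xi_{a,b}$, with $b=1$ in \ref{it:top}. Given any order parameter $\zeta$, put
\[
z(q)=\beta\,\zeta\Big(\frac{q-a}{b-a}\Big),\qquad w(q)=\int_q^bz(s)\,\de s\le\beta(b-q).
\]
In all three cases, a change of variables in \eqref{eq:CS} gives
\begin{equation}\label{eq:rescale}
\frac2\beta\,\cP(\zeta;\beta^2\tilde\xi)=f'(a)w(a)+\int_a^b\Big(\xi''w+\frac1w-\frac1{\beta(b-q)}\Big)\de q.
\end{equation}
The first term is the contribution of the external field in \ref{it:root}, and is zero in the other cases.

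For \ref{it:root} and \ref{it:mid}, substitute $\xi''=f''+\hx^{-2}$ and apply \eqref{eq:parts}. This bounds \eqref{eq:rescale} below by
\[
\int_a^b\Big(\frac w{\hx^2}+\frac1w-\frac1{\beta(b-q)}\Big)\de q\ \ge\ \int_a^b\Big(\frac2{\hx}-\frac1{\beta(b-q)}\Big)_+\de q,
\]
where we used the AM--GM inequality and $w\le\beta(b-q)$. The right side does not depend on $\zeta$, and it increases to $2\int_a^b\de q/\hx$ as $\beta\to\infty$. Now \eqref{eq:E} proves both parts.

For \ref{it:top}, take $\beta=1$. Since $\nu(S)=1$, we have $\hx(q)=1-q$ on $[a,1]$, and so
\[
\cP(\xi)=E(a)+\frac12\int_a^1\xi''\hx+\frac12\log(1-a).
\]
Also $w=\hx$ near $1$. By \eqref{eq:rescale} and the convexity bound $1/w-1/\hx\ge-(w-\hx)/\hx^2$,
\[
2\cP(\zeta;\xi_{a,1})-\int_a^1\xi''\hx\ \ge\ \int_a^1f''(w-\hx)=\int_a^1f'(z-1)=\int_{[a,1)}(f(a)-f)\,\de z\ \ge\ 0.
\]
These two displays prove \ref{it:top}.
\end{proof}

\subsection{Good Directions at Every Point of a Net}

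Fix the data of Theorem~\ref{thm:main} and a small $\eta\in(0,1)$. Write $\sH=\sH_g$ in dimension $N$, and set $q_{D+1}=1$ and $s_d=\sqrt{q_{d+1}-q_d}$. Below, $C$ denotes constants depending only on $\xi$ and $\vec q$.

For $0\le d\le D$, let $\cN_d$ be an $\eta$-net of the sphere of radius $\sqrt{q_d}$, contained in that sphere, with $|\cN_d|\le(3/\eta)^N$. For $v\in\cN_d$, fix a unit vector $e_v$ with $v=\sqrt{q_d}\,e_v$. Let $\de\tau$ denote the uniform probability measure on the unit sphere of $e_v^\perp$, and let $\Omega^v(B)=\Omega_\eta(B)\cap e_v^\perp$.

\begin{proposition}\label{prop:good}
There is $c_1>0$ such that for large $N$, with probability at least $1-e^{-c_1N}$, we have $|\nabla\sH|\le C\sqrt N$ on the unit ball, and the following hold for all subsets $B$ of the unit ball with $|B|\le e^{c_1N}$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:g-root} Some $v\in\cN_0$ has $\sH(v)\ge\sqrt N(E(q_0)-C\eta)$.
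\item\label{it:g-mid} For every $d<D$ and $v\in\cN_d$, some $\tau\in\Omega^v(B)$ has
\[
\sH(v+s_d\tau)-\sH(v)\ge\sqrt N\big(E(q_{d+1})-E(q_d)-C\eta\big).
\]
\item\label{it:g-top} For every $v\in\cN_D$,
\[
\frac1N\log\int_{\Omega^v(B)}e^{\sqrt N(\sH(v+s_D\tau)-\sH(v))}\,\de\tau\ge\cP(\xi)-E(q_D)-\frac12\log(1-q_D)-C\eta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The gradient bound is \eqref{eq:lip}. Fix $\beta\ge1$ so large that the inequalities of Proposition~\ref{prop:var}\ref{it:root} and \ref{it:mid} hold up to error $\eta$, for $b=q_0$ and for all pairs $(a,b)=(q_d,q_{d+1})$ with $d<D$.

The field $\beta\sH(\sqrt{q_0}\,\cdot)$ has mixture $\beta^2\xi(q_0\,\cdot)$, and an average is at most a maximum. So Proposition~\ref{prop:lower} and concentration show that $\max_{|v|^2=q_0}\sH(v)\ge\sqrt N(E(q_0)-2\eta)$, except with exponentially small probability. Moving to the nearest net point proves \ref{it:g-root}.

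For $v\in\cN_d$ and unit vectors $\tau\perp e_v$, define
\[
\sH^v(\tau)=\sH(v+s_d\tau)-\sH(v)-s_d\nabla\sH(v)\cdot\tau.
\]
The covariance of $\sH(v+s\tau)$ and $\sH(v+s'\tau')$ is $\xi(q_d+ss'\,\tau\cdot\tau')$. Removing the terms of order zero and one in $s$ and in $s'$ shows that $\sH^v$ is the field with mixture $\xi_{q_d,q_{d+1}}$ in dimension $n=N-1$.

Apply Proposition~\ref{prop:avoid} to $\beta\sH^v$ if $d<D$, and to $\sH^v$ if $d=D$, taking $A=1+\log(3/\eta)$. By a union bound, its conclusion holds for all net points at once, except with exponentially small probability. Given $B$, use this conclusion for the projections onto $e_v^\perp$ of the points of $B$ and of the unit vector in the direction of $\nabla\sH(v)$. The extra constraint ensures that $|\nabla\sH(v)\cdot\tau|\le C\eta\sqrt N$. Replacing $\sqrt n$ by $\sqrt N$ changes the exponents by $O(1)$, since $|\sH^v|\le C\sqrt N$. Now \ref{it:g-top} follows from Proposition~\ref{prop:var}\ref{it:top}. Part \ref{it:g-mid} follows from the choice of $\beta$, on bounding the integral by the maximum of its integrand.
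\end{proof}

\subsection{The Greedy Construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the event of Proposition~\ref{prop:good}, and let $c=c_1/(D+1)$. For large $N$ and $k\le e^{cN}$, both $k$ and $|\bbT|$ are at most $e^{c_1N}$. We choose points $v^u\in\cN_{|u|}$ one at a time in breadth-first order, and set $\bsig^u=\sqrt N\,v^u$.

Take $v^\emptyset$ from Proposition~\ref{prop:good}\ref{it:g-root}. Suppose the next vertex $u$ has parent $p$ at depth $d$. Apply Proposition~\ref{prop:good}\ref{it:g-mid} at $v^p$, with $B$ the set of all points chosen so far, to obtain $\tau$. The point $v^p+s_d\tau$ has squared norm $q_{d+1}$. Let $v^u$ be a nearest point of $\cN_{d+1}$.

\emph{Overlaps.} By construction, $|(v^u-v^p)\cdot v^w|\le2\eta$ for every vertex $w$ chosen before $u$. We claim that for all $u,w\in\bbT$,
\[
|v^u\cdot v^w-q_{u\wedge w}|\le2\eta(|u|+|w|).
\]
This is clear if $u=w$. Otherwise let $u$ be the later vertex and $p$ its parent. Then $u$ is not an ancestor of $w$, so $u\wedge w=p\wedge w$, and the claim follows by induction on $|u|+|w|$. Thus we have a $(k,D,\vec q,\delta)$-ultrametric tree once $4D\eta\le\delta$.

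\emph{Energies.} Each rounding to a net changes $\sH$ by at most $C\eta\sqrt N$. Summing along the path from the root gives
\begin{equation}\label{eq:path}
\frac1NH_N(\bsig^u)=\frac{\sH(v^u)}{\sqrt N}\ge E(q_{|u|})-C\eta.
\end{equation}
This proves \ref{it:energy} for small $\eta$.

\emph{Pure states.} Let $u$ be a leaf and $v=v^u$. A uniform point of $\cS_N$ can be written as
\[
\brho=\sqrt N\big(re_v+\sqrt{1-r^2}\,\tau\big),
\]
where $r$ and $\tau$ are independent, $\tau$ has law $\de\tau$, and $r$ has density proportional to $(1-r^2)^{(N-3)/2}$. The interval $I=[\sqrt{q_D},\sqrt{q_D}+1/N]$ has probability $(1-q_D)^{N/2}e^{O(\log N)}$. For $r\in I$, the point $\brho/\sqrt N$ lies within $C/N$ of $v+s_D\tau$. So Proposition~\ref{prop:good}\ref{it:g-top} and \eqref{eq:path} give
\begin{equation}\label{eq:one}
\int_{\{r\in I,\ \tau\in\Omega^v(B)\}}\exp H_N(\brho)\,\de\brho\ \ge\ e^{N(\cP(\xi)-C\eta)}\qquad\text{whenever }|B|\le k.
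\end{equation}
Now consider the tuples $\vec\brho$ whose coordinates $(r_i,\tau^i)$ satisfy $r_i\in I$ and $\tau^i\in\Omega^v(\{\tau^1,\dots,\tau^{i-1}\})$ for every $i$. If $\eta\le\delta/2$ and $N$ is large, all of them lie in $\Band_{k,1,\delta}(\bsig^u)$. Integrate over $\brho^k,\dots,\brho^1$ in this order, using \eqref{eq:one} each time. We obtain
\[
\int_{\Band_{k,1,\delta}(\bsig^u)}\exp\Big(\sum_{i=1}^kH_N(\brho^i)\Big)\de\vec\brho\ \ge\ e^{kN(\cP(\xi)-C\eta)}.
\]
Choosing $\eta$ with $C\eta\le\eps$ proves \ref{it:pure}.
\end{proof}

\end{document}
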